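\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\VMO}{\operatorname{VMO}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title[Fractional Bloom estimates via the sharp maximal function]{Fractional Bloom boundedness and compactness via the sharp maximal function}
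\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a non-degenerate Calder\'on--Zygmund operator with a Dini kernel, let $b\in L^1_{\loc}(\R^d;\C)$, and suppose that $1<p\le q<\infty$, $\mu^p\in A_p$ and $\lambda^q\in A_q$. Hyt\"onen, Oikari and Sinko proved that $[b,T]\colon L^p(\mu^p)\to L^q(\lambda^q)$ is bounded exactly when $b\in\BMO^\alpha_\nu$, and compact exactly when $b\in\VMO^\alpha_\nu$. Here $\alpha/d=1/p-1/q$ and $\nu^{1+\alpha/d}=\mu/\lambda$. We give a short proof of the full theorem from the classical one-weight theory. The main point is that a single sharp function computation controls both $[b,T]$ and the maximal commutator, with no logarithmic loss in the Dini condition. The resulting inequality yields boundedness and compactness alike. No sparse domination or dyadic representation of $T$, weak factorization, or median is used.
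\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Unweighted commutator theory}
The size of the commutator $[b,T]f=bTf-T(bf)$ of a singular integral measures the oscillation of the symbol $b$. After Nehari's work \cite{Neh} on Hankel operators, Coifman, Rochberg and Weiss \cite{CRW} identified $\BMO$ as the class of symbols for which the commutators with the Riesz transforms are bounded on $L^p$. Uchiyama \cite{Uch} showed that compactness corresponds to $\VMO$. Janson \cite{Jan} found that H\"older spaces take over for maps from $L^p$ to $L^q$ with $p<q$. The following class of kernels, whose non-degeneracy condition is due to Hyt\"onen \cite{Hyt}, is the setting of this paper.

\begin{defn}
A \emph{Calder\'on--Zygmund operator} is a bounded linear operator $T$ on $L^2(\R^d)$ such that $Tf(x)=\int K(x,y)f(y)\ud y$ off the support of $f$, where $|K(x,y)|\le C|x-y|^{-d}$ and
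\[
|K(x',y)-K(x,y)|+|K(y,x')-K(y,x)|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{-d}
\]
for $|x-x'|\le\frac12|x-y|$. The modulus $\omega$ is increasing and subadditive, with $\omega(0)=0$ and $\int_0^1\omega(t)\ud t/t<\infty$. We call $T$ \emph{non-degenerate} if there is $c_0>0$ such that every $y\in\R^d$ and $r>0$ admit an $x$ with $|x-y|\ge r$ and $|K(x,y)|\ge c_0r^{-d}$.
\end{defn}

Such an operator extends to a map $L^1\to L^{1,\infty}$. Thus $[b,T]f$ is defined almost everywhere when $b\in L^1_{\loc}$ and $f$ lies in the space $L^\infty_c$ of bounded functions with compact support. Off the support of $f$,
\begin{equation}\label{eq:kernel}
[b,T]f(x)=\int (b(x)-b(y))K(x,y)f(y)\ud y.
\end{equation}
Boundedness and compactness of $[b,T]$ refer to its extension from $L^\infty_c$ by density.

\subsection{Setup for two-weight bounds}
Weights act as multipliers: $\|f\|_{L^p_\mu}=\|f\mu\|_{L^p}$. The Muckenhoupt condition $\mu^p\in A_p$ then reads
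\[
\sup_Q\ave{\mu^p}_Q^{1/p}\ave{\mu^{-p'}}_Q^{1/p'}<\infty,
\]
where $\ave{\,\cdot\,}_Q$ is the average over a cube $Q$.

Bloom \cite{Blo} characterized the boundedness from $L^p_\mu$ to $L^p_\lambda$ of commutators with the Hilbert transform. For more general operators, upper bounds were obtained by Segovia and Torrea \cite{ST}, by Holmes, Lacey and Wick \cite{HLW} through dyadic representation, and by Lerner, Ombrosi and Rivera-R\'ios \cite{LOR} through sparse domination. The lower bound for non-degenerate kernels is in \cite{Hyt}. Lacey and Li \cite{LL} characterized compactness for real symbols. Hyt\"onen, Oikari and Sinko \cite{HOS} then settled both questions for complex symbols in the whole range $p\le q$.

Later work has mainly widened the scope. Boundedness has been studied for all pairs of exponents \cite{HLS}, on spaces of homogeneous type \cite{GLS}, and for operators with sparse bounds \cite{LLO,LaLo}. Laukkarinen and Sinko \cite{LS} deduce compactness for rough kernels from the theorem of \cite{HOS}. H\"anninen and Oikari \cite{HO} treat compactness for $q<p$ by dyadic representation, under a logarithmic Dini condition. Our aim is to give the theorem of \cite{HOS} itself a simpler proof.

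\section{Main definitions and results}

Throughout the paper,
\[
1<p\le q<\infty,\qquad \mu^p\in A_p,\qquad\lambda^q\in A_q,\qquad \frac\alpha d=\frac1p-\frac1q,\qquad \nu=\Big(\frac\mu\lambda\Big)^{\frac1{1+\alpha/d}}.
\]

\begin{defn}
For $b\in L^1_{\loc}(\R^d;\C)$ put
\[
\calO^\alpha_\nu(b;Q)=\frac1{\nu(Q)^{1+\alpha/d}}\int_Q|b-\ave b_Q|,\qquad \|b\|_{\BMO^\alpha_\nu}=\sup_Q\calO^\alpha_\nu(b;Q).
\]
The space $\VMO^\alpha_\nu$ consists of those $b\in\BMO^\alpha_\nu$ for which $\calO^\alpha_\nu(b;Q_k)\to0$ along every sequence of cubes of one of the following types:
\begin{equation}\label{eq:types}
\ell(Q_k)\to0;\qquad \ell(Q_k)\to\infty;\qquad Q_k=Q+x_k\ \text{ with }|x_k|\to\infty.
\end{equation}
\end{defn}

This is the definition of \cite{HOS}, written with sequences.

\begin{thm}[\cite{HOS}]\label{thm:main}
Let $T$ be a non-degenerate Calder\'on--Zygmund operator and let $b\in L^1_{\loc}(\R^d;\C)$. Then
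\[
\|[b,T]\|_{L^p_\mu\to L^q_\lambda}\sim\|b\|_{\BMO^\alpha_\nu},
\]
and $[b,T]\colon L^p_\mu\to L^q_\lambda$ is compact if and only if $b\in\VMO^\alpha_\nu$.\footnote{The arXiv version of \cite{HOS} prints the target space in the compactness statement as $L^p_\lambda$. Its abstract and proof show that $L^q_\lambda$ is meant.}
\end{thm}

The four implications are Propositions \ref{prop:lower}, \ref{prop:upper}, \ref{prop:suff} and \ref{prop:nec}. Non-degeneracy is used only in the first and the last.

\subsection{Relation to earlier proofs}
The upper bound in \cite{HOS} rests on the sparse domination of commutators from \cite{LOR}. We return to Str\"omberg's sharp function argument, recorded in \cite{Jan}, with small exponents as in P\'erez \cite{Per}. Sharp functions were also the tool of the early two-weight papers \cite{Blo,GHST,ST}. In that argument the distant part of the kernel contributes
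\[
\sum_k\omega(2^{-k})\big\langle|b-\ave b_Q||f|\big\rangle_{2^kQ}.
\]
One usually replaces $\ave b_Q$ by $\ave b_{2^kQ}$. This costs a factor $k$, which the Dini condition cannot absorb. We leave the averages as they are and observe that their supremum is essentially the constant around which the \emph{maximal commutator} of Garc\'ia-Cuerva, Harboure, Segovia and Torrea \cite{GHST} oscillates on $Q$. The two operators can therefore be estimated together. The outcome is Proposition \ref{prop:key}, a one-weight inequality valid for every symbol, which we have not found in the literature. The second weight and exponent enter only afterwards, through the Cauchy--Schwarz inequality.

For sufficiency in the compactness statement, \cite{HOS} follows \cite{LL} in cutting $T$ into smooth pieces. It then reruns the sparse domination for truncated operators and estimates several families of sparse cubes. Here Proposition \ref{prop:key} shows directly that $[b,T]$ has small norm on small sets, and dominated convergence does the rest. Deducing compactness from such smallness is an old idea in the theory of integral operators \cite{KZPS}.

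Our lower bound freezes the kernel on the pair of cubes found in \cite{Hyt} and absorbs the error. It is a variant of the argument of J.~Li and K.~Li \cite{LiLi}, arranged so that no case distinction is needed. For necessity in the compactness statement we check that the test functions tend weakly to zero. This standard device replaces the construction of disjointly supported test functions in \cite{HOS}.

\subsection{Notation and classical tools}
We abbreviate
\[
X=L^p_\mu,\qquad Y=L^q_\lambda,\qquad X'=L^{p'}_{1/\mu},\qquad Y'=L^{q'}_{1/\lambda}.
\]
Cubes are half-open and axis-parallel, $3Q$ is the concentric triple of $Q$, and $\scrD$ is the standard dyadic grid. We write
\[
\osc(u;Q)=\big\langle|u-\ave u_Q|\big\rangle_Q,\qquad \ave u_{\delta,Q}=\ave{|u|^\delta}_Q^{1/\delta},
\]
and recall that $\osc(u;Q)\le2\ave{|u-a|}_Q$ for every constant $a$. The Hardy--Littlewood, fractional and dyadic sharp maximal functions are
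\[
Mu=\sup_Q1_Q\ave{|u|}_Q,\quad M_\alpha u=\sup_Q1_Q|Q|^{\alpha/d}\ave{|u|}_Q,\quad M^\#u=\sup_{Q\in\scrD}1_Q\osc(u;Q).
\]
Implicit constants depend on $d,p,q$, the constants of $T$ and the characteristics of the weights. A subscript permits further dependence on the indicated object and on the fixed data.

Only the following facts are quoted. See \cite{Duo} for the classical theory and \cite{Yab} for Dini kernels.
\begin{itemize}
\item If $1<s<\infty$ and $w\in A_s$, then $w$ is doubling, $w(\R^d)=\infty$, $w^{1-s'}\in A_{s'}$, and $w\in A_t$ for $t>s$.
\item For such $s$ and $w$, both $M$ and $T$ are bounded on $L^s(w)$. In particular they are bounded on $X$, $Y$ and $X'$.
\item Both $M$ and $T$ are of weak type $(1,1)$. Hence, by Kolmogorov's inequality,
\begin{equation}\label{eq:kolm}
\big\langle Mh+|Th|\big\rangle_{\delta,Q}\lesssim_\delta|Q|^{-1}\|h\|_{L^1},\qquad 0<\delta<1.
\end{equation}
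\item $M_\alpha\colon L^p\to L^q$ is bounded. Indeed, $M_\alpha u\le\|u\|_{L^p}^{1-p/q}(Mu)^{p/q}$ by H\"older's inequality.
\end{itemize}

\section{On the Bloom weight}

We need one fact about $\nu$. Its first half is also in \cite{HOS}.

\begin{lem}\label{lem:weight}
For every cube $Q$,
\[
\nu(Q)^{1+\alpha/d}\sim\|1_Q\|_X\|1_Q\|_{Y'}\sim|Q|^{1+\alpha/d}\,\frac{\ave{\lambda^{-1}}_Q}{\ave{\mu^{-1}}_Q}.
\]
In particular, $\nu$ is doubling.
\end{lem}

\begin{proof}
Let $w_Q=\exp\ave{\log w}_Q$ denote the geometric mean. By Jensen's inequality,
\begin{gather*}
\ave{\mu^{-p'}}_Q^{-1/p'}\le\ave{\mu^{-1}}_Q^{-1}\le\mu_Q\le\ave{\mu^p}_Q^{1/p},\\
\ave{\lambda^q}_Q^{-1/q}\le\lambda_Q^{-1}\le\ave{\lambda^{-1}}_Q\le\ave{\lambda^{-q'}}_Q^{1/q'}.
\end{gather*}
The Muckenhoupt conditions say that the two ends of each chain are comparable. Since $1+\alpha/d=1/p+1/q'$, the inequalities of Jensen and H\"older give
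\[
\mu_Q\lambda_Q^{-1}=\nu_Q^{1+\alpha/d}\le\ave\nu_Q^{1+\alpha/d}\le\ave{\mu^p}_Q^{1/p}\ave{\lambda^{-q'}}_Q^{1/q'}.
\]
The ends of this chain are thus comparable to each other and to $\ave{\lambda^{-1}}_Q/\ave{\mu^{-1}}_Q$. Multiply by $|Q|^{1+\alpha/d}$. The last assertion follows because $\mu^p$ and $\lambda^{-q'}$ are doubling.
\end{proof}

\section{Boundedness}

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
Let $T$ be non-degenerate and $b\in L^1_{\loc}$. For every cube $Q$ there is a function $f_Q$ such that
\[
|f_Q|\le\frac{1_Q}{\|1_Q\|_X},\qquad\calO^\alpha_\nu(b;Q)\lesssim\|[b,T]f_Q\|_Y.
\]
Consequently, $\|b\|_{\BMO^\alpha_\nu}\lesssim\|[b,T]\|_{X\to Y}$.
\end{prop}

\begin{proof}
Let $y_0$ be the centre of $Q$ and let $r=A\ell(Q)$, with $A\ge4\sqrt d$. Choose $x_0$ with $|x_0-y_0|\ge r$ such that $\kappa=K(x_0,y_0)$ satisfies $|\kappa|\ge c_0r^{-d}$. The size estimate forces $|x_0-y_0|\lesssim r$. Put $\wt Q=Q+x_0-y_0$. On $\wt Q\times Q$, the regularity of the kernel gives $|K-\kappa|\lesssim\omega(\sqrt d/A)r^{-d}$. We fix $A$, independently of $Q$, so large that $|K-\kappa|\le|\kappa|/6$ there. Consider the finite quantities
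\[
D=\int_{\wt Q}\int_Q|b(x)-b(y)|\ud y\ud x,\qquad\Lambda=\sup_{|f|\le1_Q}\int_{\wt Q}|[b,T]f|.
\]
By \eqref{eq:kernel}, whenever $|f|\le1_Q$ and $|g|\le1_{\wt Q}$,
\begin{equation}\label{eq:test}
\Big|\iint(b(x)-b(y))f(y)g(x)\ud y\ud x\Big|\le\frac\Lambda{|\kappa|}+\frac D6.
\end{equation}
On the other hand, the triangle inequality gives
\[
D\le|Q|\int_{\wt Q}|b-\ave b_Q|+|Q|^2\big|\ave b_Q-\ave b_{\wt Q}\big|+|Q|\int_Q|\ave b_{\wt Q}-b|.
\]
Each of these three terms is an instance of the left side of \eqref{eq:test}. The respective choices of $(f,g)$ are
\[
\big(1_Q,\,1_{\wt Q}\,\overline{\sgn}(b-\ave b_Q)\big),\qquad(1_Q,1_{\wt Q}),\qquad\big(1_Q\,\overline{\sgn}(\ave b_{\wt Q}-b),\,1_{\wt Q}\big),
\]
where $\overline{\sgn}\,z=\bar z/|z|$ and $\overline{\sgn}\,0=0$. Hence $D\le3\Lambda/|\kappa|+D/2$, and so $D\lesssim|Q|\Lambda$. If $f$ attains at least half of the supremum $\Lambda$, then
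\[
\int_Q|b-\ave b_Q|\le2\int_Q|b-\ave b_{\wt Q}|\le\frac{2D}{|Q|}\lesssim\Lambda\le2\|[b,T]f\|_Y\|1_{\wt Q}\|_{Y'}.
\]
By doubling, $\|1_{\wt Q}\|_{Y'}\lesssim\|1_Q\|_{Y'}$. Set $f_Q=f/\|1_Q\|_X$ and apply Lemma \ref{lem:weight}.
\end{proof}

\subsection{Upper bound}
We begin with a standard lemma about functions, in which no singular integral appears. Part (a) is the stopping time from the proof of the John--Nirenberg inequality, used as in \cite{LOR,HOS}. Part (b) is the weighted form of the Fefferman--Stein inequality \cite{FS}. Let $\scrD(Q)$ be the family of cubes obtained from $Q$ by repeated bisection, including $Q$.

\begin{lem}\label{lem:FS}
\textup{(a)} If $Q$ is a cube, $u\in L^1(Q)$ and $g\in L^\infty(Q)$, then
\[
\int_Q|u-\ave u_Q||g|\le2^{d+2}\int_Q\sup_{P\in\scrD(Q)}1_P\osc(u;P)\ave{|g|}_P.
\]
\textup{(b)} If $1<s<\infty$, $w\in A_s$ and $u\in L^s(w)$, then $\|u\|_{L^s(w)}\lesssim_{s,[w]_{A_s}}\|M^\#u\|_{L^s(w)}$.
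\end{lem}

\begin{proof}
(a) Given $P$, select the maximal $P'\in\scrD(P)$ with $\ave{|u-\ave u_P|}_{P'}>2\osc(u;P)$. They cover at most half of $P$, and $|\ave u_{P'}-\ave u_P|\le2^{d+1}\osc(u;P)$ by maximality. On the uncovered set $E_P\subset P$ we have $|u-\ave u_P|\le2\osc(u;P)$ a.e. Therefore
\[
|u-\ave u_P|1_P\le2^{d+1}\osc(u;P)1_P+\sum_{P'}|u-\ave u_{P'}|1_{P'}.
\]
Iterate, starting from $Q$, and let $\scrS$ consist of $Q$ and all selected cubes. The $n$th remainder lives on a set of measure at most $2^{-n}|Q|$, so
\[
\int_Q|u-\ave u_Q||g|\le2^{d+1}\sum_{P\in\scrS}\osc(u;P)\ave{|g|}_P|P|.
\]
The claim follows since $|P|\le2|E_P|$ and the sets $E_P$ are pairwise disjoint.

(b) For $Q\in\scrD$, part (a) gives $\int_Q|u-\ave u_Q||g|\lesssim\int M^\#u\,Mg$. Duality and the boundedness of $M$ on $L^{s'}(w^{1-s'})$ yield $\|1_Q(u-\ave u_Q)\|_{L^s(w)}\lesssim\|M^\#u\|_{L^s(w)}$. Let $Q$ increase to any one of the $2^d$ orthants. Then $|\ave u_Q|\le w(Q)^{-1/s}\|Mu\|_{L^s(w)}\to0$, and Fatou's lemma completes the proof.
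\end{proof}

For $b\in L^1_{\loc}$ and $f\in L^\infty_c$, define the maximal commutator by
\[
M_bf(x)=\sup_{x\in R\in\scrD}\fint_{3R}|b(x)-b(y)||f(y)|\ud y.
\]
We also put
\begin{equation}\label{eq:FG}
F=Mf+|Tf|,\qquad G=\sup_Q1_Q\osc(b;Q)\ave F_{1/2,Q},
\end{equation}
where the supremum is over all cubes. The next estimate is the heart of the paper.

\begin{prop}\label{prop:key}
For every Calder\'on--Zygmund operator $T$, every $b\in L^1_{\loc}$ and every $f\in L^\infty_c$,
\[
\|M_bf\|_Y+\|[b,T]f\|_Y\lesssim\|G\|_Y.
\]
\end{prop}

\begin{proof}
We may assume that $b$ is bounded. Indeed, let $b_n$ be $b$ followed by the nearest point projection onto $\{|z|\le n\}$. The projection is $1$-Lipschitz, so $\osc(b_n;Q)\le2\osc(b;Q)$. Moreover $M_bf\le\liminf_n M_{b_n}f$, and $[b_n,T]f\to[b,T]f$ a.e.\ along a subsequence by the weak type of $T$. Fatou's lemma then gives the general case. For bounded $b$, both $M_bf$ and $[b,T]f$ belong to $Y$.

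Fix $Q\in\scrD$ and set
\[
\beta=b-\ave b_{3Q},\qquad h=\beta f1_{3Q},\qquad c=\sup_{Q\subseteq R\in\scrD}\ave{|\beta f|}_{3R},\qquad E=|\beta|F+Mh+|Th|.
\]
We claim that, for some constant $c'$ and a.e.\ on $Q$,
\begin{equation}\label{eq:two}
|M_bf-c|\le E,\qquad|[b,T]f-c'|\lesssim E+c\le 2E+M_bf.
\end{equation}

Let $x\in Q$. Since $b(x)-b(y)=\beta(x)-\beta(y)$, each average in the definition of $M_bf(x)$ differs from $\ave{|\beta f|}_{3R}$ by at most $|\beta(x)|Mf(x)$. The supremum of $\ave{|\beta f|}_{3R}$ over $R\supseteq Q$ is $c$, and the supremum over $x\in R\subset Q$ is at most $Mh(x)$. This proves the first inequality in \eqref{eq:two}, and hence also the last.

For the middle inequality, write
\[
[b,T]f=\beta Tf-Th-v,\qquad v=T(\beta f1_{(3Q)^c}).
\]
Let $Q^{(k)}$ be the $k$th dyadic ancestor of $Q$. If $x,x'\in Q$ and $y\in3Q^{(k)}\setminus3Q^{(k-1)}$, then $|x-y|,|x'-y|\ge2^{k-1}\ell(Q)$. Hence $|K(x,y)-K(x',y)|\lesssim\omega_k/|3Q^{(k)}|$, where $\omega_k=\omega(2^{1-k}\sqrt d)$ if $2^{1-k}\sqrt d\le\frac12$, and $\omega_k=1$ for the finitely many other $k$. By the Dini condition,
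\[
|v(x)-v(x')|\lesssim\sum_{k\ge1}\omega_k\ave{|\beta f|}_{3Q^{(k)}}\lesssim c.
\]
So \eqref{eq:two} holds with $c'=-\ave v_Q$.

Next we estimate the error $E$. H\"older's inequality gives
\[
\ave{\beta F}_{1/3,Q}\le\ave{|\beta|}_Q\ave F_{1/2,Q}\lesssim\osc(b;3Q)\ave F_{1/2,3Q}\le\ave G_{3Q}.
\]
For every cube $P$ we have $\ave{|f|}_P\le\inf_PMf\le\ave F_{1/2,P}$. Thus \eqref{eq:kolm} and Lemma \ref{lem:FS}(a), applied on $3Q$ with $u=b$ and $g=f$, give
\[
\big\langle Mh+|Th|\big\rangle_{1/3,Q}\lesssim\ave{|\beta f|}_{3Q}\lesssim\ave G_{3Q}.
\]
Together these show that $\ave E_{1/3,Q}\lesssim\inf_QMG$.

Since $\big||z|^{1/3}-|z'|^{1/3}\big|\le|z-z'|^{1/3}$, we conclude from \eqref{eq:two} that
\[
\big(M^\#\big((M_bf)^{1/3}\big)\big)^3\lesssim MG,\qquad\big(M^\#\big(|[b,T]f|^{1/3}\big)\big)^3\lesssim MG+M(M_bf).
\]
Apply Lemma \ref{lem:FS}(b) with $s=3q$ and $w=\lambda^q$, and use the boundedness of $M$ on $Y$. The first estimate gives $\|M_bf\|_Y\lesssim\|G\|_Y$. The second then gives $\|[b,T]f\|_Y\lesssim\|G\|_Y+\|M_bf\|_Y\lesssim\|G\|_Y$.
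\end{proof}

\begin{prop}\label{prop:upper}
For every Calder\'on--Zygmund operator $T$, $b\in\BMO^\alpha_\nu$ and $f\in L^\infty_c$,
\[
\|M_bf\|_Y+\|[b,T]f\|_Y\lesssim\|b\|_{\BMO^\alpha_\nu}\|f\|_X.
\]
\end{prop}

\begin{proof}
Let $H=M(\lambda^{-1}M_\alpha(\mu F))$. By the Cauchy--Schwarz inequality, $\ave F_{1/2,Q}\le\ave{\mu F}_Q\ave{\mu^{-1}}_Q$. Hence Lemma \ref{lem:weight} gives, for every cube $Q$,
\begin{equation}\label{eq:cube}
\begin{split}
\osc(b;Q)\ave F_{1/2,Q}&\lesssim\calO^\alpha_\nu(b;Q)\,\ave{\lambda^{-1}}_Q\,|Q|^{\alpha/d}\ave{\mu F}_Q\\
&\le\calO^\alpha_\nu(b;Q)\inf_QH.
\end{split}
\end{equation}
Thus $G\lesssim\|b\|_{\BMO^\alpha_\nu}H$. Finally,
\begin{equation}\label{eq:H}
\|H\|_Y\lesssim\|M_\alpha(\mu F)\|_{L^q}\lesssim\|\mu F\|_{L^p}=\|F\|_X\lesssim\|f\|_X,
\end{equation}
and Proposition \ref{prop:key} completes the proof.
\end{proof}

\section{Compactness}

Since $X$ is reflexive, a bounded operator from $X$ to $Y$ is compact if and only if it takes weakly null sequences to norm null sequences. By density, it suffices to test sequences in $L^\infty_c$.

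\subsection{Sufficiency}
Here $T$ is any Calder\'on--Zygmund operator. Put $\rho(x)=(1+|x|)^{-d}$ and $Q_0=[0,1)^d$. For each $x$, the dyadic cube $R\ni x$ with $1+|x|\le\ell(R)<2(1+|x|)$ satisfies $Q_0\subset3R$. Hence $\rho\lesssim M1_{Q_0}$ and $|b-\ave b_{Q_0}|\rho\lesssim M_b1_{Q_0}$. By Proposition \ref{prop:upper}, for $b\in\BMO^\alpha_\nu$ we therefore have
\begin{equation}\label{eq:rho}
\rho\in X',\qquad(1+|b|)\rho\in Y.
\end{equation}

\begin{lem}\label{lem:small}
Let $b\in\VMO^\alpha_\nu$. For every $\eps>0$ there is $C_\eps$ such that
\[
\|[b,T]f\|_Y\le\eps\|f\|_X+C_\eps\int|f|\rho,\qquad f\in L^\infty_c.
\]
\end{lem}

\begin{proof}
Call a cube $Q$ bad if $\calO^\alpha_\nu(b;Q)>\eps$. By the first two conditions in \eqref{eq:types}, there is $L$ such that $L^{-1}\le\ell(Q)\le L$ for all bad cubes. If $Q^*$ is the cube of side $L$ concentric with a bad $Q$, then $\eps<\calO^\alpha_\nu(b;Q)\lesssim_L\calO^\alpha_\nu(b;Q^*)$ by doubling. The third condition now shows that the centres of the bad cubes form a bounded set. So all bad cubes lie in a single cube $R$ and have measure $\gtrsim_\eps|R|$. For each of them,
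\[
\osc(b;Q)\ave F_{1/2,Q}\lesssim_\eps\osc(b;R)\ave F_{1/2,R}\lesssim_\eps\int|f|\rho.
\]
To see the last step, apply \eqref{eq:kolm} to $f1_{3R}$. The contribution of $f1_{(3R)^c}$ to $F(x)$, for $x\in R$, is at most a constant times $\int_{(3R)^c}|x-y|^{-d}|f(y)|\ud y\lesssim_R\int|f|\rho$.

On the remaining cubes we use \eqref{eq:cube}, and obtain
\[
G\lesssim\eps H+C_\eps1_R\int|f|\rho.
\]
Proposition \ref{prop:key} and \eqref{eq:H} give the claim, after a rescaling of $\eps$.
\end{proof}

\begin{prop}\label{prop:suff}
If $b\in\VMO^\alpha_\nu$, then $[b,T]\colon X\to Y$ is compact.
\end{prop}

\begin{proof}
Fix $\eps>0$, and call a measurable set $U$ small if $C_\eps\|\rho1_U\|_{X'}\le\eps$. By Lemma \ref{lem:small} and H\"older's inequality,
\[
\|[b,T](f1_U)\|_Y\le2\eps\|f1_U\|_X\qquad\text{if $U$ is small.}
\]
As $\rho\in X'$, the complement of $B=\{x:|x|\le n,\ |b(x)|\le n\}$ is small for large $n$, and so is every cube of sufficiently small side length. Fix such a set $B$, and cover it by finitely many disjoint small dyadic cubes $Q_1,\dots,Q_m$ of equal size.

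Let $f_k\in L^\infty_c$ tend weakly to zero in $X$, with $\|f_k\|_X\le1$. Put $f_{k,i}=f_k1_{B\cap Q_i}$ and split
\[
[b,T]f_k=[b,T](f_k1_{B^c})+\sum_{i=1}^m1_{3Q_i}[b,T]f_{k,i}+\sum_{i=1}^m1_{(3Q_i)^c}[b,T]f_{k,i}.
\]
The first term has norm at most $2\eps$. The cubes $3Q_i$ have overlap at most $3^d$ and $p\le q$, so the norm of the second term is at most
\[
3^d\Big(\sum_i\|[b,T]f_{k,i}\|_Y^q\Big)^{1/q}\le2\cdot3^d\eps\Big(\sum_i\|f_{k,i}\|_X^p\Big)^{1/p}\le2\cdot3^d\eps.
\]
Each summand of the third term is given by \eqref{eq:kernel}, with
\[
|(b(x)-b(y))K(x,y)|\lesssim_{n,Q_i}(1+|b(x)|)\rho(x),\qquad x\notin3Q_i,\quad y\in B\cap Q_i.
\]
Bounded functions supported on $Q_i$ belong to $X'$. Hence this summand tends to zero a.e.\ as $k\to\infty$, and it is dominated by a fixed multiple of $(1+|b|)\rho$. By \eqref{eq:rho} and dominated convergence, it tends to zero in $Y$.

Altogether $\limsup_k\|[b,T]f_k\|_Y\le2(1+3^d)\eps$, and $\eps$ was arbitrary.
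\end{proof}

\subsection{Necessity}

\begin{prop}\label{prop:nec}
If $T$ is non-degenerate, $b\in L^1_{\loc}$ and $[b,T]\colon X\to Y$ is compact, then $b\in\VMO^\alpha_\nu$.
\end{prop}

\begin{proof}
Proposition \ref{prop:lower} shows that $b\in\BMO^\alpha_\nu$. Let $(Q_k)$ be of one of the types \eqref{eq:types}, and let $f_{Q_k}$ be the corresponding test functions, so that $\|f_{Q_k}\|_X\le1$. For $\phi\in L^\infty_c$, the inequality $|Q|\le\|1_Q\|_X\|1_Q\|_{X'}$ gives
\[
\Big|\int f_{Q_k}\phi\Big|\le\frac{|Q_k|\ave{|\phi|}_{Q_k}}{\|1_{Q_k}\|_X}\le\big\|\ave{|\phi|}_{Q_k}1_{Q_k}\big\|_{X'}.
\]
The functions $\ave{|\phi|}_{Q_k}1_{Q_k}$ are dominated by $M\phi\in X'$. They also tend to zero in measure: in the three respective cases their supports shrink, their heights tend to zero, or they eventually vanish. By dominated convergence they tend to zero in $X'$.

Since $L^\infty_c$ is dense in $X'$, it follows that $f_{Q_k}\to0$ weakly in $X$. Compactness and Proposition \ref{prop:lower} now give
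\[
\calO^\alpha_\nu(b;Q_k)\lesssim\|[b,T]f_{Q_k}\|_Y\to0.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Blo} S. Bloom, \emph{A commutator theorem and weighted BMO}, Trans. Amer. Math. Soc. \textbf{292} (1985), 103--122.

\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. (2) \textbf{103} (1976), 611--635.

\bibitem{Duo} J. Duoandikoetxea, \emph{Fourier Analysis}, Grad. Stud. Math. 29, Amer. Math. Soc., 2001.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{GHST} J. Garc\'ia-Cuerva, E. Harboure, C. Segovia and J. L. Torrea, \emph{Weighted norm inequalities for commutators of strongly singular integrals}, Indiana Univ. Math. J. \textbf{40} (1991), 1397--1420.

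\bibitem{GLS} Z. Gong, J. Li and J. Sinko, \emph{Fractional Bloom boundedness of commutators in spaces of homogeneous type}, arXiv:2405.01283.

\bibitem{HLS} T. S. H\"anninen, E. Lorist and J. Sinko, \emph{Weighted $L^p\to L^q$-boundedness of commutators and paraproducts in the Bloom setting}, arXiv:2303.14855.

\bibitem{HO} T. S. H\"anninen and T. Oikari, \emph{Compactness of operators via weak-integral representations}, arXiv:2612.08647.

\bibitem{HLW} I. Holmes, M. T. Lacey and B. D. Wick, \emph{Commutators in the two-weight setting}, Math. Ann. \textbf{367} (2017), 51--80.

\bibitem{Hyt} T. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. \textbf{156} (2021), 351--391.

\bibitem{HOS} T. Hyt\"onen, T. Oikari and J. Sinko, \emph{Fractional Bloom boundedness and compactness of commutators}, arXiv:2207.01385.

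\bibitem{Jan} S. Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. \textbf{16} (1978), 263--270.

\bibitem{KZPS} M. A. Krasnosel'skii, P. P. Zabreiko, E. I. Pustylnik and P. E. Sobolevskii, \emph{Integral Operators in Spaces of Summable Functions}, Noordhoff, 1976.

\bibitem{LL} M. Lacey and J. Li, \emph{Compactness of commutator of Riesz transforms in the two weight setting}, arXiv:2010.15451.

\bibitem{LaLo} A. Laukkarinen and E. Lorist, \emph{Sparse domination implies convex body domination}, arXiv:2608.24802.

\bibitem{LS} A. Laukkarinen and J. Sinko, \emph{Compactness of commutators of rough singular integrals}, arXiv:2503.05390.

\bibitem{LLO} A. K. Lerner, E. Lorist and S. Ombrosi, \emph{Bloom weighted bounds for sparse forms associated to commutators}, arXiv:2306.17569.

\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, \emph{On pointwise and weighted estimates for commutators of Calder\'on--Zygmund operators}, Adv. Math. \textbf{319} (2017), 153--181.

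\bibitem{LiLi} J. Li and K. Li, \emph{Complex median method}, arXiv:2609.28088.

\bibitem{Neh} Z. Nehari, \emph{On bounded bilinear forms}, Ann. of Math. (2) \textbf{65} (1957), 153--162.

\bibitem{Per} C. P\'erez, \emph{Endpoint estimates for commutators of singular integral operators}, J. Funct. Anal. \textbf{128} (1995), 163--185.

\bibitem{ST} C. Segovia and J. L. Torrea, \emph{Higher order commutators for vector-valued Calder\'on--Zygmund operators}, Trans. Amer. Math. Soc. \textbf{336} (1993), 537--556.

\bibitem{Uch} A. Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. (2) \textbf{30} (1978), 163--171.

\bibitem{Yab} K. Yabuta, \emph{Generalizations of Calder\'on--Zygmund operators}, Studia Math. \textbf{82} (1985), 17--31.

\end{thebibliography}

\end{document}
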